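\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BF}{\beta^{\mathrm{FL}}}
\newcommand{\BC}{\mathcal{B}^{\mathrm{FL}}}
\newcommand{\TG}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}

\title{Extremal Persistence in Flag Complexes by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the edgewise filtrations of $K_n$ whose flag complexes have the largest
number of bars in degree $1$, Beers and Botnan classified those of maximal total
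persistence. We give a short proof of their classification. Up to the Tur\'an
graph $\TG_{n,2}$, we need only Mantel's theorem. Beyond it, a filtration
determines a shuffle of two weighted sequences, and the best shuffles are found
by averaging an initial segment of each sequence and sorting. The argument covers
both parities of $n$, and it covers the filtrations that have the largest number
of bars but do not pass through $\TG_{n,2}$.
\end{abstract}

\section{Introduction}
When the pairwise distances in a set of $n$ points are distinct, its
Vietoris--Rips filtration is obtained by adding the edges of $K_n$ one at a time
and taking flag complexes. It is natural to ask how large the resulting barcode
can be. In degree $1$, the main theorem of Beers and Botnan
\cite[Theorem~31]{BB} describes the filtrations that maximize first the number of
bars and then their total length. Such a filtration builds the Tur\'an graph
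$\TG_{n,2}$ vertex by vertex. It then grows a clique on about three quarters of
one class, does the same in the other class, and finally enlarges the two cliques
in turn.

The proof in \cite{BB} improves a filtration by two kinds of local moves. Each
move splits into two cases, whose effects are computed in an appendix, and odd $n$
is treated by analogy. We replace this by a single inequality. The total
persistence after $\TG_{n,2}$ is bounded by a sum, over pairs of letters in a
word, of the weight of the earlier letter. The weights have the form $i(c-i)$,
and the fraction $3/4$ marks the place where their running mean is largest.

\subsection{Overview and contributions}
In Section~\ref{sec:background}, we fix notation and bound the number of edges of
a graph in terms of its rank.

In Section~\ref{sec:max}, we maximize the first Betti number and the number of
bars. This reduces the problem to the part of the filtration after $\TG_{n,2}$.

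In Section~\ref{sec:main}, we state and prove the classification
(Theorem~\ref{thm:main}). The only outside results used are Mantel's theorem and
the K\"unneth formula for joins.

Two details differ from \cite{BB}. First, a filtration with the largest number of
bars need not pass through $\TG_{n,2}$ (Example~\ref{ex:bars}), so we must show
that the optimal ones do. Second, the graph with two edges in an optimal
filtration can be either a path or a matching, and our statement records this
exception to uniqueness.

In Section~\ref{sec:discussion}, we show that the condition on the number of bars
cannot be dropped, which disproves \cite[Conjecture~2]{BB}.
Appendix~\ref{app} proves the bounds of \cite[Theorems~10 and~16]{BB} on Betti
numbers in all degrees. It is not needed for Theorem~\ref{thm:main}.

\subsection{Related work}
The extremal filtrations, the product formula \eqref{eq:product} and the idea of
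growing one clique in each class come from \cite{BB}, whose arXiv numbering we
follow. We know of no other proof of the classification. The edges that we call
free form the relative neighborhood graph. Koyama, M\'emoli, Robins and Turner
\cite{KMRT} showed that this graph governs the births in degree $1$, and
Lemma~\ref{lem:free} is a form of their result.

Our problem on words is an instance of scheduling two chains of unit jobs on one
machine with minimal weighted completion time. Grouping an initial segment of
largest mean weight is the classical method for such problems; see Sidney
\cite{Sidney} and Goemans and Williamson \cite{GW}. Lemma~\ref{lem:sort} is the
special case that we need, and we prove it directly. The contribution of this
paper is the reduction to that setting and the resulting proof.

\section{Background}\label{sec:background}
{\bf Graphs and Flag Complexes:}
The flag complex $X(G)$ has the cliques of the graph $G$ as its simplices. Homology
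is reduced, with coefficients in any fixed field, and
$\BF_k(G)=\dim\tilde H_k(X(G))$. The \emph{rank} $\rho(G)$ is the number of
vertices minus the number of components. If $G$ is triangle-free, then
$\BF_1(G)=|E(G)|-\rho(G)$. The \emph{join} $A\vee B$ is the disjoint union of $A$
and $B$ with all edges between them added. For non-empty $A$ and $B$, the
K\"unneth formula gives
\begin{equation}\label{eq:product}
\BF_1(A\vee B)=\BF_0(A)\,\BF_0(B).
\end{equation}

\noindent{\bf Persistent Homology:}
An \emph{edgewise filtration} $\G$ of $G$ is a chain
$G_0\subset G_1\subset\dots\subset G$ of spanning subgraphs in which $G_t$ has $t$
edges. The number $|\BC_1(\G)|$ of bars in degree $1$ is the sum of the dimensions
of the cokernels of the maps $\tilde H_1(X(G_{t-1}))\to\tilde H_1(X(G_t))$. The
\emph{total persistence} is $\sum_t\BF_1(G_t)$. Two chains are \emph{fiberwise
isomorphic} if their corresponding graphs are isomorphic.

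\subsection{Tur\'an graphs}
The graph $\TG_{m,r}$ has vertices $v_1,\dots,v_m$, with $v_i$ adjacent to $v_j$
when $i\not\equiv j \pmod r$. List its edges by their larger index, breaking ties
by the smaller one. For $m$ large enough, let $H^r_t$ consist of the first $t$
edges, with isolated vertices added as needed. We write $H_t=H^2_t$ and
$e_m=\lfloor m^2/4\rfloor$. Mantel's theorem \cite{Mantel} says that a
triangle-free graph on $m$ vertices has at most $e_m$ edges, and that only
$\TG_{m,2}$ has this many.

\begin{lemma}\label{lem:rank}
A graph of rank $\rho$ has at most $\binom{\rho+1}{2}$ edges, with equality
exactly for $K_{\rho+1}$ plus isolated vertices. A triangle-free graph of rank
$\rho$ has at most $e_{\rho+1}$ edges, and for $\rho\ge3$ equality holds exactly
for $\TG_{\rho+1,2}$ plus isolated vertices.
\end{lemma}
\begin{proof}
Pick one vertex in each component and identify the chosen vertices. This gives a
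graph on $\rho+1$ vertices with the same number of edges and no new triangle, so
the bounds follow. If two components had edges, the new vertex is a cut vertex.
Neither $K_{\rho+1}$ nor, for $\rho\ge 3$, $\TG_{\rho+1,2}$ has a cut vertex.
\end{proof}

\section{The maximum values of \texorpdfstring{$\BF_1(G)$ and
$|\BC_1(\G)|$}{the first Betti number and the number of bars}}\label{sec:max}
Call an edge of a filtration \emph{free} if its endpoints have no common neighbor
at the moment when it is added. Let $F$ be the spanning subgraph of free edges.

\begin{lemma}\label{lem:free}
A non-free edge does not increase $\BF_1$. A free edge does not decrease $\BF_1$,
and increases it if its endpoints were already connected. Moreover, $F$ is
triangle-free, has the same components as $G$, and $|\BC_1(\G)|=\BF_1(F)$.
\end{lemma}
\begin{proof}
Consider the map on $\tilde H_1$ induced by adding $uv$. If $u$ and $v$ have a
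common neighbor $w$, then $uv$ can be replaced by the path $uwv$ in any cycle, so
the map is onto. Otherwise the flag complex gains only the edge $uv$. The map is
then injective, and its cokernel has dimension $1$ if $u$ and $v$ were connected
and $0$ if not. The last edge of a triangle is never free, while an edge joining
two components always is. Hence exactly $|E(F)|-\rho(F)=\BF_1(F)$ bars are born.
\end{proof}

\begin{proposition}\label{prop:first}
Every graph $G$ with $t$ edges satisfies $\BF_1(G)\le\BF_1(H_t)$. If $n\ge4$ and
an edgewise filtration of $\TG_{n,2}$ attains this bound at every step, then
$G_t\cong H_t$ for all $t\ne2$.
\end{proposition}
\begin{proof}
If $e_{m-1}<t\le e_m$, then $H_t$ has rank $m-1$. By Lemma~\ref{lem:rank}, no
triangle-free graph with $t$ edges has smaller rank, which proves the bound for
such graphs. For general $G$, any filtration gives
$\BF_1(G)\le|\BC_1(\G)|=\BF_1(F)\le\BF_1(H_{|E(F)|})\le\BF_1(H_t)$.

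If the bound is attained throughout, then by Lemma~\ref{lem:rank}, $G_{e_m}$ is
$\TG_{m,2}$ plus isolated vertices for $4\le m\le n$. In particular, $G_4$ is a
$4$-cycle and $G_3$ is a path. For $m\geq5$, the edges added between steps
$e_{m-1}$ and $e_m$ create no triangle, so they join one new vertex to a class of
size $\lfloor m/2\rfloor$. Their order does not affect the isomorphism types.
\end{proof}

\begin{proposition}\label{prop:bars}
Let $n\ge4$. An edgewise filtration $\G$ of $K_n$ has at most $e_n-n+1$ bars in
degree $1$, with equality if and only if $F\cong\TG_{n,2}$. Equality holds when
$G_{e_n}\cong\TG_{n,2}$. If equality holds and $G_{e_n}\not\cong\TG_{n,2}$, then
some filtration through $\TG_{n,2}$ has strictly larger total persistence.
\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{lem:free} and Mantel's theorem. The second
holds because all edges of a triangle-free $G_t$ are free.

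Now let $F\cong\TG_{n,2}$ and $G_{e_n}\ne F$. Whenever a non-free edge $g$ is
immediately followed by a free edge $g'$, swap them. This preserves $F$ and
changes only one graph, from some $G'+g$ to $G'+g'$. By Lemma~\ref{lem:free},
\[\BF_1(G'+g)\le\BF_1(G')\le\BF_1(G'+g').\]
Repeat until all free edges come first. In the last swap, $G'=F-g'$ is connected,
so the second inequality is strict.
\end{proof}

\begin{example}\label{ex:bars}
On five vertices, build the cycle $v_1v_2v_3v_4$ and then add $v_1v_3$, $v_2v_5$
and $v_4v_5$. Bars are born at steps $4$ and $7$, so any completion to $K_5$ has
the maximal number of bars, although $G_6$ contains a triangle. Thus the ``only
if'' part of \cite[Corollary~25]{BB} fails. Proposition~\ref{prop:bars} takes its
place.
\end{example}

\section{Extremal filtrations in degree 1}\label{sec:main}
Fix $n\ge4$, and put $a=\lceil n/2\rceil-1$, $b=\lfloor n/2\rfloor-1$ and
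$N=\binom{n-1}{2}+1$. Let $V_1$ and $V_2$ be the classes of $\TG_{n,2}$, of sizes
$a+1$ and $b+1$. To \emph{enlarge} a clique in a class is to join one more vertex
of that class to it, one edge at a time.

The chain $\C(\ell,\ell')$ starts from $\TG_{n,2}$, with a one-vertex clique in
each class. It enlarges the clique in $V_1$ to size $\ell$, and then the clique in
$V_2$ to size $\ell'$. After that it enlarges them in turn, beginning with $V_1$,
until it reaches $(K_a\sqcup K_1)\vee(K_b\sqcup K_1)$. This graph has $N$ edges.
By \eqref{eq:product}, any further edge makes $\BF_1$ vanish for good, so it does
not matter whether a filtration stops there or continues to $K_n$.

\begin{theorem}[Beers--Botnan]\label{thm:main}
Let $n\ge4$, $j_n=\lfloor(3n-2)/8\rfloor$ and $k_n=\lfloor(3n+7)/8\rfloor$. Among
the edgewise filtrations of $K_n$ with the maximal number of bars in degree $1$,
a filtration $\G$ has maximal total persistence if and only if
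\begin{enumerate}
\item[(i)] $G_t\cong H_t$ for all $t\le e_n$ with $t\neq2$, and
\item[(ii)] the chain $G_{e_n}\subset\dots\subset G_N$ is fiberwise isomorphic to
\[
\begin{cases}
\C(j_n,j_n)&\text{if } n\equiv2,4,6\pmod 8,\\
\C(j_n,j_n)\text{ or }\C(j_n+1,j_n+1)&\text{if } n\equiv0\pmod 8,\\
\C(k_n,k_n-1)&\text{if $n$ is odd.}
\end{cases}
\]
\end{enumerate}
The two chains for $n\equiv0\pmod8$ are not fiberwise isomorphic.
\end{theorem}

Consider a filtration with $G_{e_n}=\TG_{n,2}$. For $t\ge e_n$, if the graphs
induced on $V_1$ and $V_2$ have ranks $i$ and $j$, then \eqref{eq:product} gives
$\BF_1(G_t)=(a-i)(b-j)$. Call an edge that raises one of these ranks a
\emph{merge}. Write $x_i$ for the $i$th merge in $V_1$ and $y_j$ for the $j$th
merge in $V_2$. In order of appearance, the merges form a \emph{word} $\omega$,
that is, a shuffle of $x_1\cdots x_a$ and $y_1\cdots y_b$. Every word arises from
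its \emph{clique filtration}, which enlarges the clique in $V_1$ for each letter
$x$ and the clique in $V_2$ for each letter $y$.

Let $f_c(i)=i(c-i)$. Give $x_i$ the \emph{weight} $f_a(i)$ and $y_j$ the weight
$f_b(j)$, and set
\[
S(\omega)=\sum_{i=1}^a\sum_{j=1}^b
\bigl(\text{the weight of whichever of $x_i$ and $y_j$ comes first}\bigr).
\]
Call a graph $G_t$ \emph{tight} if each class induces a clique plus isolated
vertices.

\begin{lemma}\label{lem:word}
A filtration with word $\omega$ satisfies
$\sum_{t>e_n}\BF_1(G_t)\le S(\omega)$. Equality holds if and only if the graph is
tight just before every merge that lowers $\BF_1$.
\end{lemma}
\begin{proof}
The Betti number changes only at merges and ends at $0$. So the left side is the
sum of $\delta\tau$ over all merges, where $\delta\ge0$ is the drop in $\BF_1$ and
$\tau$ is the number of edges inside the classes just before the merge. The drop
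$\delta$ and the ranks $i,j$ at that moment depend only on $\omega$. By
Lemma~\ref{lem:rank}, $\tau\le\binom{i+1}2+\binom{j+1}2$, with equality exactly
when the graph is tight. The clique filtration is tight before every merge, so it
remains to check that its sum is $S(\omega)$. There $x_i$ accounts for $i$ graphs,
in each of which $\BF_1$ is $a-i$ times the number of letters $y$ after $x_i$. The
same holds for $y_j$, with the roles of the classes exchanged.
\end{proof}

If both weight sequences were non-increasing, we could maximize $S$ by sorting. We
bring this about by averaging. The mean $\mu_c(s)$ of $f_c(1),\dots,f_c(s)$
satisfies
\begin{equation}\label{eq:mean}
\mu_c(s)=\frac{(s+1)(3c-1-2s)}{6},\qquad
\mu_c(s)-\mu_c(s-1)=\frac{3c-1-4s}{6}.
\end{equation}
It therefore increases strictly up to $s_c=\lfloor(3c-2)/4\rfloor$, and no
further. Define
\[
\bar f_c(i)=\begin{cases}\mu_c(s_c)&\text{if }1\le i\le s_c,\\
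f_c(i)&\text{if }s_c<i\le c.\end{cases}
\]
This sequence has two properties.
\begin{enumerate}
\item[(P1)] The sum of the first $m$ terms of $\bar f_c$ is larger than that of
$f_c$ if $0<m<s_c$, and is equal to it otherwise.
\item[(P2)] For $s_c\leq i<c$ with $i\ge1$, we have $\bar f_c(i)>\bar f_c(i+1)$,
except that equality holds when $i=s_c$ and $c\equiv3\pmod4$.
\end{enumerate}
Indeed, (P1) and the case $i=s_c$ of (P2) follow from \eqref{eq:mean}, and the rest
of (P2) holds because $s_c+1\ge c/2$. Call $\bar f_a(i)$ and $\bar f_b(j)$ the
\emph{levels} of $x_i$ and $y_j$. Only $x_a$ and $y_b$ have level $0$. Put
$\mathsf X=x_1\cdots x_{s_a}$ and $\mathsf Y=y_1\cdots y_{s_b}$.

\begin{lemma}\label{lem:sort}
A word maximizes $S$ if and only if it contains $\mathsf X$ and $\mathsf Y$ as
unbroken blocks and its levels are non-increasing.
\end{lemma}
\begin{proof}
Define $\bar S$ like $S$, with levels in place of weights. Then
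\[
S(\omega)\le\bar S(\omega)\le
\sum_{i=1}^a\sum_{j=1}^b\max\{\bar f_a(i),\bar f_b(j)\}.
\]
The first inequality follows from (P1), since the letters $x$ before a given $y_j$
form an initial segment, as do the letters $y$ before a given $x_i$. It is an
equality exactly when $\mathsf X$ and $\mathsf Y$ are unbroken. The second is an
equality exactly when the levels are non-increasing. By (P2), sorting the two
blocks and the remaining letters by level gives a word with both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:bars}, we are maximizing over the filtrations with
$G_{e_n}=\TG_{n,2}$. The parts before and after this graph can be chosen
independently. By Proposition~\ref{prop:first}, the first part is optimal exactly
when (i) holds.

By Lemma~\ref{lem:word}, the second part is optimal exactly when its word
maximizes $S$ and it is tight before each merge that lowers $\BF_1$. By
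Lemma~\ref{lem:sort}, such a word ends with $x_a$ and $y_b$ in some order, so every
merge but the last lowers $\BF_1$. Passing from one of these tight graphs to the
next enlarges a clique. Hence, up to step $N$, the optimal second parts are the
clique filtrations of the words in Lemma~\ref{lem:sort}. We now list these words.

\medskip\noindent\emph{Even $n$.} Here $a=b$ and $s\coloneqq s_a=j_n-1$. Exchanging
$x$ and $y$ on a segment that begins and ends with equal ranks in the two classes
gives a fiberwise isomorphic clique filtration. Up to such exchanges, (P2) leaves
only the word
\[\mathsf X\,\mathsf Y\,x_{s+1}y_{s+1}\cdots x_ay_a\]
when $a\not\equiv3\pmod4$. This gives $\C(j_n,j_n)$. When $a\equiv3\pmod 4$, that
is, $n\equiv0\pmod8$, the letters $x_{s+1}$ and $y_{s+1}$ have the same level as
the blocks. This allows one more word,
\[\mathsf X\,x_{s+1}\,\mathsf Y\,y_{s+1}\,x_{s+2}y_{s+2}\cdots x_ay_a,\]
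which gives $\C(j_n+1,j_n+1)$. At the first merge after $\mathsf X$, the two chains
have the different Betti numbers $(a-s)(a-1)$ and $(a-s-1)a$.

\medskip\noindent\emph{Odd $n$.} Here $a=b+1$. Write $3b=4\lambda+\varepsilon$ with
$0\le\varepsilon\le3$, so that $\lambda=k_n-2$. The chain $\C(k_n,k_n-1)$ comes
from the word
\[
x_1\cdots x_{\lambda+1}\;y_1\cdots y_\lambda\;
x_{\lambda+2}y_{\lambda+1}\;x_{\lambda+3}y_{\lambda+2}\cdots x_ay_b .
\]
Its blocks are unbroken, since $s_a\le\lambda+1$ and
$s_b\in\{\lambda-1,\lambda\}$. We check that the level drops strictly at every
switch between $x$ and $y$ except the last. It then follows that this is the only
optimal word, up to the order of its last two letters. For $n=5$ there is nothing
to check, so assume $b\geq 2$, which gives $\lambda,s_b\ge1$.
\begin{itemize}
\item \emph{From $x_{\lambda+1}$ to $y_1$.} If $s_a=\lambda+1$, then
$\mu_a(s_a)\ge\mu_a(s_b)>\mu_b(s_b)$. Otherwise, by \eqref{eq:mean},
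$f_a(\lambda+1)=\mu_b(\lambda)+\frac16(\lambda+1)(\varepsilon+1)
>\mu_b(\lambda)+\frac16\ge\mu_b(s_b)$.
\item \emph{From $y_j$ to $x_{j+2}$, for $\lambda\le j<b$.} If $j>s_b$, then
$j\ge(3b-1)/4$ and the drop is $f_b(j)-f_a(j+2)=3j+2-2b>0$. Otherwise
$j=\lambda=s_b$, and the drop is
$\mu_b(\lambda)-f_a(\lambda+2)=\frac16\bigl((\lambda+3)(3-\varepsilon)+2\bigr)>0$.
\item \emph{From $x_{j+1}$ to $y_j$, for $\lambda<j<b$.} The drop is
$f_a(j+1)-f_b(j)=b-j>0$.\qedhere
\end{itemize}
\end{proof}

\section{Discussion}\label{sec:discussion}
Beers and Botnan conjectured that the filtrations in Theorem~\ref{thm:main}
maximize total persistence even when the number of bars is unrestricted
\cite[Conjecture~2]{BB}. In terms of words, making the classes unequal breaks the
tie between the levels of $\mathsf X$ and $\mathsf Y$, and this can be worth more
than the bar that is lost.

\begin{example}
Let $n=12$. For the filtration in Theorem~\ref{thm:main}, the weights in each class
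are $4,6,6,4,0$, and
\[\sum_{t\ge36}\BF_1(G_t)=25+(5\cdot16+2\cdot16+2\cdot4+1\cdot4)=149.\]
Instead, follow $H_t$ up to $H_{30}=K_{6,5}$, and join the last vertex to the
smaller class to obtain $K_{7,5}$. The Betti numbers are unchanged for $t\le35$.
Now grow a $K_6$ in the larger class and then a $K_4$ in the smaller one. This
gives
\[\sum_{t\ge36}\BF_1(G_t)=4\,(5+8+9+8+5)+(3+4+3)=150,\]
so the conjecture is false.
\end{example}

Lemmas~\ref{lem:word} and~\ref{lem:sort} apply to classes of any sizes. We leave
open whether the unrestricted maximum is always attained by a filtration that
passes through a complete bipartite spanning graph.

\appendix
\section{The maximum value of \texorpdfstring{$\BF_k(G)$}{the Betti numbers} in
all degrees}\label{app}
Write $P_r(m)=\BF_{r-1}(\TG_{m,r})$ and $h_r(e)=\BF_{r-1}(H^r_e)$. Let $E_r(m)$ be
the number of edges of $\TG_{m,r}$, and let
$D_r(m)=E_r(m)-E_r(m-1)=m-\lceil m/r\rceil$.

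\begin{theorem}[{\cite[Theorems~10 and~16]{BB}}]\label{thm:all}
A graph $G$ with $m$ vertices and $e$ edges satisfies $\BF_{r-1}(G)\le P_r(m)$ for
$r\geq1$, and $\BF_{r-1}(G)\le h_r(e)$ for $r\ge2$.
\end{theorem}

The first bound goes back to Kozlov \cite{Kozlov}, and we prove it as in
\cite{Adamaszek,BB}. For the second, we keep the convexity step \eqref{eq:window}
from \cite{BB}, but choose a vertex with the richest link rather than one of least
degree. This choice is adapted from Frohmader \cite{Frohmader}. Chong and Nevo
\cite{CN} proved the bound for top-dimensional homology.

\begin{remark}
The argument in \cite{BB} assumes that a graph with $m$ non-isolated vertices and
fewer than $E_r(m)$ edges has a vertex of positive degree below $D_r(m)$. This
fails for $r=3$ and a $5$-regular graph on $8$ vertices. The proof below does not
use it.
\end{remark}

By the K\"unneth formula, $X(\TG_{m,r})$ has homology only in degree $r-1$ when
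$m\geq1$. We have $P_r(m)=0$ for $m<r$, and otherwise $P_r(m)=\prod_i(m_i-1)$, where
the $m_i$ are the class sizes. Balanced sizes maximize this product, so for
$r\ge2$,
\begin{equation}\label{eq:balanced}
P_r(y+s)\ge(y-1)P_{r-1}(s)\qquad(y\ge1,\ s\ge0).
\end{equation}
If $L$ is the graph induced on the neighbors of a vertex $u$, then the
Mayer--Vietoris sequence
\[
\tilde H_k X(L)\to\tilde H_k X(G-u)\to\tilde H_k X(G)\to\tilde H_{k-1}X(L)
\to\tilde H_{k-1}X(G-u)
\]
is exact. Applying it to the last vertex of $H^r_e$, where $L\cong\TG_{s,r-1}$,
gives
\begin{equation}\label{eq:h}
h_r(E_r(m-1)+s)=P_r(m-1)+P_{r-1}(s)\qquad(0\le s\le D_r(m)).
\end{equation}
In particular, $P_r(m)-P_r(m-1)=P_{r-1}(D_r(m))$. By induction on $r$, each $P_r$ is
non-decreasing and convex, and $h_r$ is non-decreasing and unbounded. Moreover,
\begin{equation}\label{eq:window}
h_r(e+d)\ge h_r(e)+P_{r-1}(d)\qquad(e\ge E_r(m-1),\ 0\le d\le D_r(m)).
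\end{equation}
To see this, increase $m$ until $e=E_r(m-1)+s$ with $s\le D\coloneqq D_r(m)$, and
write $P=P_{r-1}$. The gain is $P(s+d)-P(s)$ if $s+d\le D$, and
$P(D)-P(s)+P(s+d-D)$ otherwise. Both are at least $P(d)$, by convexity and
$P(0)=0$.

\begin{lemma}\label{lem:pack}
Let $r\ge3$, $M\ge1$ and $q=E_{r-1}(M-1)+\sigma$, where
$0\le\sigma\le D_{r-1}(M)$. For any finite list of integers $0\le d_i\le M$,
\[\sum_i\min\{P_{r-1}(d_i),h_{r-1}(q)\}\le h_r\Bigl(q+M+\sum_i d_i\Bigr).\]
\end{lemma}
\begin{proof}
Suppose that exactly $y-1$ of the $d_i$ equal $M$. By \eqref{eq:h}, each of these
contributes $h_{r-1}(q)=P_{r-1}(M-1)+P_{r-2}(\sigma)$, and every other $d_i$
contributes $P_{r-1}(d_i)$. Put $\alpha=\lceil M/(r-1)\rceil$, so that
$\sigma\le M-\alpha$. We use induction on $M$.

If $y<\alpha$, then $M\geq2$ and $y+\sigma\le M-1$. Replace $q$ by $q-\sigma$, lower
$M$ and each $d_i=M$ by one, and append $y+\sigma$ to the list. The right side is
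unchanged, and the left side gains
$P_{r-1}(y+\sigma)-(y-1)P_{r-2}(\sigma)\ge0$. The induction hypothesis now applies.

If $y\ge\alpha$, put $m=M+\alpha$. Then $\TG_{m-1,r}$ is the join of
$\TG_{M-1,r-1}$ with $\alpha$ independent vertices, and $D_r(m)=M$. By
\eqref{eq:h} and \eqref{eq:balanced},
\[h_r(q+\alpha M)=(\alpha-1)P_{r-1}(M-1)+P_{r-1}(\alpha+\sigma)
\ge(\alpha-1)h_{r-1}(q).\]
This accounts for $\alpha-1$ of the terms with $d_i=M$. Add the others one at a
time using \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use induction on $r$. The first bound is clear for $r=1$, and the second is
Proposition~\ref{prop:first} for $r=2$. Given a vertex $v$, delete its
non-neighbors $u_1,u_2,\dots$ in turn, and let $L_i$ be the graph induced on the
neighbors of $u_i$ when it is deleted. What remains is a cone, so the exact
sequence gives
\begin{equation}\label{eq:pivot}
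\BF_{r-1}(G)\le\sum_i\BF_{r-2}(L_i).
\end{equation}
If $v$ has maximum degree $\Delta$, this is at most
$(m-\Delta-1)P_{r-1}(\Delta)\le P_r(m)$, which is the first bound.

For the second, let $r\geq3$. Choose $v$ and an induced subgraph $L$ of its
neighborhood so that $B=\BF_{r-2}(L)$ is as large as possible. By \eqref{eq:pivot},
we may assume $B>0$. Let $q$ be least with $h_{r-1}(q)\ge B$, and define $M$ by
$E_{r-1}(M-1)<q\le E_{r-1}(M)$. Then $B>P_{r-1}(M-1)$, so by induction $L$ has at
least $M$ vertices and at least $q$ edges. Put $d_i=\min\{|V(L_i)|,M\}$. Counting
the edges in $L$, at $v$ and at the $u_i$ gives $e\ge q+M+\sum_i d_i$. Finally,
$\BF_{r-2}(L_i)$ is at most $P_{r-1}(|V(L_i)|)$ and at most
$B\le h_{r-1}(q)\le P_{r-1}(M)$. Hence \eqref{eq:pivot} and Lemma~\ref{lem:pack}
give $\BF_{r-1}(G)\le h_r(e)$.
\end{proof}

\end{document}
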